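# Small non-Leighton two-complexes via a Möbius band

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why do the complexes of Dergacheva and Klyachko, which have two 2-cells each and a common covering, have no finite common covering? Because an annulus is not a Möbius band. We turn this answer into a one-page proof of their theorem.

## 0. Introduction

**Leighton's theorem** [Lei82]. *Two finite graphs covered by the same graph are also covered by the same finite graph.*

In dimension two this fails. Two finite CW-complexes form a *non-Leighton pair* if they have a common cellular covering, but no finite one. Wise found such a pair with six 2-cells in each complex [Wis96], [Wis07]. An example of Janzen and Wise has four [JaW09], and Dergacheva and Klyachko reached two.

**Main theorem** (a simplified version) [DK23]. *Some non-Leighton pair consists of two-complexes with only two 2-cells each.*

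The hard part is to exclude finite common coverings. Earlier arguments do this by comparing finite-index subgroups of the two fundamental groups.

- In [DK23], every finite-index subgroup of one group contains the Klein-bottle group, and the other group contains no copy of it. The latter fact rests on Levitt's work on subgroups of Baumslag–Solitar groups, the conjugacy criterion for amalgamated products, and the Karrass–Solitar and Nielsen–Schreier theorems.
- A second proof [DK24a] uses a pair with shorter relators. It characterises a certain normal subgroup inside each finite-index subgroup and compares the ranks of the quotients.
- A related pair [DK24b], with two and four 2-cells, comes from Forester's lattices [Fo24]. Its proof invokes the commensurability classification of Baumslag–Solitar groups.

We keep the original complexes of [DK23] and compare no subgroups. Deleting the non-manifold points turns one complex into a disc and an annulus, and the other into a disc and a Möbius band. Counting the pieces of a finite common covering then gives a contradiction.

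This count is the new step. The complexes and their infinite common covering come from [DK23]. So does the argument for the second half of the commutator lemma, a fact attributed there to Meskin [Mes72]. Comparing degrees by counting vertices appears in [DK24a]. Everything we borrow from these papers is proved below, using only Britton's lemma and elementary topology.

The common covering we construct maps cells homeomorphically onto cells, while the non-existence argument applies to arbitrary topological coverings. The proof in [DK23] also shows that the fundamental groups are incommensurable; that is not part of the theorem, and we do not reprove it. The explicit form of the theorem closes Section 2. Section 3 contains by-products, including an answer to a question from [DK24a].

We write $x^y=y^{-1}xy$, $x^{ky}=y^{-1}x^ky$, and $[x,y]=x^{-1}y^{-1}xy$. The letter $\varepsilon$ stands for $\pm1$. The *standard complex* of a presentation has one vertex, an edge for each generator, and a 2-cell for each relator.

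## 1. An algebraic lemma

Put
$$
H=\langle c,d\mid c^{3d}=c^5\rangle,\qquad h=[c^d,c]=d^{-1}c^{-1}d\,c^{-1}d^{-1}c\,d\,c .
$$

**Commutator lemma.** *The element $h$ has infinite order in $H$, but every homomorphism from $H$ to a finite group kills it.*

**Proof.** By Britton's lemma [LS77, Ch. IV, §2], a freely reduced word that involves $d^{\pm1}$ and equals $1$ in $H$ has a subword $d^{-1}c^{i}d$ with $3\mid i$, or a subword $dc^{i}d^{-1}$ with $5\mid i$. In a positive power of $h$, consecutive letters $d^{\pm1}$ are separated by a single letter $c^{\pm1}$. So no such power is trivial.

In a finite quotient, let $c$ have order $m$. The conjugate elements $c^3$ and $c^5$ have equal orders, so $\gcd(m,3)=\gcd(m,5)$, and both numbers must be $1$. Hence $c=(c^3)^k$ for some integer $k$. Then $c^d=(c^5)^k$ commutes with $c$. ∎

## 2. Proof of the main theorem

Let $K_\varepsilon$ be the standard complex of
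$$
\langle a,c,d\mid aha^{-\varepsilon}h^{-1}=1,\ c^{3d}=c^5\rangle,
$$
where $h$ is the eight-letter word above.

**There is a common covering.** Take the universal covering of the standard complex of $H$. Its vertices are the elements $v\in H$. Let $p_v$ be the path from $v$ to $vh$ labelled by $h$. At each vertex $v$, add a loop $a_v$. Then, for each $v$, attach a 2-cell along
$$
a_v\,p_v\,a_{vh}^{-1}\,p_v^{-1}. \tag{1}
$$
Call the resulting complex $\widehat K$. Under the map $a_v\mapsto a$, the paths (1) are exactly the lifts of the relator $aha^{-1}h^{-1}$, one for each vertex. So $\widehat K$ covers $K_1$.

Since $h$ has infinite order, we can choose signs $s(v)=\pm1$ alternating along each coset $v\langle h\rangle$, so that $s(vh)=-s(v)$. Now map $a_v\mapsto a^{s(v)}$ instead. This is again a covering of 1-skeleta, and the lift of the relator $ahah^{-1}$ starting at $v$ is
$$
a_v^{s(v)}\,p_v\,a_{vh}^{-s(v)}\,p_v^{-1}.
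$$
If $s(v)=1$, this is (1). If $s(v)=-1$, it is (1) traversed backwards, up to a cyclic shift. So $\widehat K$ covers $K_{-1}$ as well.

**There is no finite common covering.** Call a point *singular* if it has no neighbourhood homeomorphic to the plane. The letter $a$ occurs exactly twice in the relators, while $c$ and $d$ occur more than twice. Thus the singular set of $K_\varepsilon$ is the figure eight formed by the closed edges $c$ and $d$.

The complement of this figure eight has two components. One is an open disc, the 2-cell of the relation $c^{3d}=c^5$. The other, $S_\varepsilon$, consists of the remaining open 2-cell and the open edge $a$. Draw this cell as a rectangle, with $h$ along both horizontal sides and with $a$ and $a^\varepsilon$ along the vertical sides. Then
$$
S_\varepsilon=[0,1]\times(-1,1)\,\big/\,(0,y)\sim(1,\varepsilon y).
$$
Hence

- $S_{-1}$ is an open Möbius band;
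- $S_1$ is an open annulus, whose core is freely homotopic in $K_1$ to the loop $h$ (slide it to a horizontal side).

Suppose that a finite complex $X$ admits coverings $f_\varepsilon\colon X\to K_\varepsilon$ for both $\varepsilon$. Coverings are local homeomorphisms, so the preimage of the figure eight under either map is the singular set $\Gamma$ of $X$. In particular, both coverings have the same degree $n$, namely the number of four-valent points of the graph $\Gamma$. We describe $X\setminus\Gamma$ in two ways.

- Consider $f_1$. By the commutator lemma, $h$ acts trivially on the finite fibre over the vertex. So all lifts of the core of $S_1$ are closed, and the covering is trivial over $S_1$. It is also trivial over the disc. Therefore **$X\setminus\Gamma$ consists of $n$ discs and $n$ annuli.**
- Consider $f_{-1}$. At most $n$ components lie over the disc, and at most $n$ lie over $S_{-1}$. There are $2n$ in all, so exactly $n$ lie over $S_{-1}$, each with degree one. Therefore **some component of $X\setminus\Gamma$ is a Möbius band.**

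This contradiction completes the proof.

**Main theorem.** *For $\varepsilon=\pm1$, let $K_\varepsilon$ be the standard complex of*
$$
\langle a,c,d\mid a^{[c^d,c]}=a^\varepsilon,\ c^{3d}=c^5\rangle ,
$$
*which has one vertex, three edges, and two 2-cells. Then $K_1$ and $K_{-1}$ have a common cellular covering, but no finite complex covers them both, even non-cellularly.*

## 3. By-products

**Other exponents.** We used only that $3$ and $5$ are coprime and greater than one. So the theorem also holds with the relation $c^{2d}=c^3$. The Klein-bottle argument breaks down in that case, as noted in [DK24a].

In the rest of this section, as in [DK24a], a covering complex carries the cell structure lifted from its base.

**The pair from [DK24a].** Now let $K_\varepsilon$ be the standard complex of
$$
\langle a,c,d\mid a^c=a^\varepsilon,\ c^d=c^2\rangle .
$$
The element $h=c$ has infinite order in $H=\langle c,d\mid c^d=c^2\rangle$, so the construction of $\widehat K$ still gives a common covering.

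Define $S_\varepsilon$ as before. In a finite common covering, $S_1$ and $S_{-1}$ have the same preimage. Indeed, this preimage consists of the open quadrilateral 2-cells and those of their open edges along which exactly two sides of 2-cells meet.

The permutation induced by $c$ on the fibre over the vertex of $K_1$ is conjugate to its square, so it has odd order (a fact also used in [DK24a]). Hence each component of the preimage of $S_1$ is an annulus made of an odd number of quadrilaterals. It covers $S_{-1}$ with odd degree. This is impossible, because a connected odd-degree covering of a Möbius band is a Möbius band.

**Residually finite groups.** It is asked in [DK24a] whether both members of a non-Leighton pair can have residually finite fundamental groups. They can: take the standard complexes of
$$
\langle a,c,d\mid a^c=a^\varepsilon,\ c^d=c^2,\ a=1\rangle .
$$
Filling each loop $a_v$ of $\widehat K$ with a disc gives a common covering. Deleting the open one-sided 2-cells from a finite common covering would give one for the previous pair, so none exists. Both fundamental groups are $\langle c,d\mid c^d=c^2\rangle\cong\mathbb Z[1/2]\rtimes\mathbb Z$. This group is residually finite, since its affine actions on $\mathbb Z/m\mathbb Z$, for odd $m$, separate its elements.

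## References

[DK23] N. S. Dergacheva, A. A. Klyachko, Small non-Leighton two-complexes, Math. Proc. Cambridge Philos. Soc., 174:2 (2023), 385–391. arXiv:2108.01398.

[DK24a] N. S. Dergacheva, A. A. Klyachko, Tiny non-Leighton complexes, arXiv:2403.09803.

[DK24b] N. S. Dergacheva, A. A. Klyachko, Forester's lattices and small non-Leighton complexes, J. Topol. Anal., doi:10.1142/S1793525324500547. arXiv:2407.06680.

[Fo24] M. Forester, Incommensurable lattices in Baumslag–Solitar complexes, J. London Math. Soc., 109:3 (2024), e12879. arXiv:2207.14703.

[JaW09] D. Janzen, D. T. Wise, A smallest irreducible lattice in the product of trees, Algebr. Geom. Topol., 9:4 (2009), 2191–2201.

[Lei82] F. T. Leighton, Finite common coverings of graphs, J. Combin. Theory, Series B, 33:3 (1982), 231–238.

[LS77] R. C. Lyndon, P. E. Schupp, Combinatorial group theory, Springer, 1977.

[Mes72] S. Meskin, Nonresidually finite one-relator groups, Trans. Amer. Math. Soc., 164 (1972), 105–114.

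[Wis96] D. T. Wise, Non-positively curved squared complexes: Aperiodic tilings and non-residually finite groups, PhD thesis, Princeton University, 1996.

[Wis07] D. T. Wise, Complete square complexes, Comment. Math. Helv., 82:4 (2007), 683–724.
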